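\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cube}{\{+,-\}}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{McMullen's problem for lopsided sets and for triples of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McMullen's problem asks for the largest $n$ such that every simple arrangement of $n$ hyperplanes in projective $d$-space has a chamber bounded by all of them. Larman conjectured in 1972 that the answer is $2d+1$; the best published upper bound is about $5d/2$. In this paper we solve two extensions of the problem exactly, and find Larman's constant $2$ in both. The first replaces arrangements by maximum classes, or by arrangements inside a convex body. As an application, the least VC-dimension of a binary covering code of length $n$ and radius one is $\lfloor n/2\rfloor$. The second is the colorful Carath\'eodory theorem with tolerance one, whose case of two-point sets is Gale dual to McMullen's problem. We prove that the elementary bound is sharp in every dimension as soon as three-point sets are allowed. We also show that for any fixed tolerance, sets of bounded size come arbitrarily close to the elementary bound. Larman's conjecture itself is not decided here.
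\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

McMullen asked for the largest number $\nu(d)$ such that any $\nu(d)$ points in general position in $\RR^d$ can be sent to the vertices of a convex polytope by a projective transformation. Dually, $\nu(d)$ is the largest $n$ such that every simple arrangement of $n$ hyperplanes in $\RR\mathrm P^d$ has a \emph{complete} chamber, one with $n$ facets. Larman \cite{Lar72} proved that $\nu(d)\geq 2d+1$ for $d\geq 2$ and conjectured that equality holds. The conjecture is known for $d=2,3$ \cite{Lar72} and $d=4$ \cite{FLS01}. After quadratic upper bounds \cite{Lar72,LV86}, Ram\'irez Alfons\'in \cite{RA01} proved that $\nu(d)\leq 5d/2+O(1)$, and we know of no published improvement of the constant $5/2$. The problem has led to work on neighborly reorientations \cite{GL15,GMR,HKM} and on Tverberg's theorem with tolerance \cite{SS12,Sob18,BS18,LS26}. Our goal is to determine the exact threshold in two settings that extend McMullen's.

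We will work affinely. Adding the hyperplane at infinity to a simple affine arrangement creates no complete chamber, and neither does viewing a projective arrangement in a generic affine chart. The affine and projective thresholds therefore differ by at most one, and a simple arrangement of $2d+1$ hyperplanes in $\RR^d$ with no complete chamber would prove Larman's conjecture in dimension $d$.

\medskip
Write $[n]=\{1,\dots,n\}$ and $\Phi_d(n)=\sum_{i\leq d}\binom ni$. For $s\in\cube^n$, let $s^j$ be obtained from $s$ by changing its $j$th sign. A \emph{$Z$-cube}, for $Z\subseteq[n]$, is the set of all sign vectors with prescribed entries outside $Z$.

\begin{defn}\label{def:classes}
Let $C\subseteq\cube^n$. We say that $C$ \emph{shatters} $S\subseteq[n]$ if it projects onto $\cube^S$. The \emph{VC-dimension} of $C$ is the largest size of a shattered set. We call $C$ a \emph{maximum class of dimension $d$} if it has VC-dimension at most $d$ and $|C|=\Phi_d(n)$. An element $s\in C$ is \emph{complete} if $s^j\in C$ for all $j$. Finally, $C$ is a \emph{covering code} if every sign vector differs from an element of $C$ in at most one position.
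\end{defn}

The chambers of a simple arrangement in $\RR^d$ form a maximum class of dimension $d$, whose complete elements are the complete chambers; see \cite{GW94}. Maximum classes are examples of Lawrence's \emph{lopsided sets} \cite{Law83,BCDK06}. His motivating examples come from convex sets, and these are also realizable complexes of oriented matroids in the sense of \cite{BCK18}.

\begin{defn}\label{def:convex}
Let $K\subseteq\RR^n$ be open and convex. A \emph{chamber} of $K$ is a nonempty intersection of $K$ with an open orthant. It is \emph{complete} if its closure in $K$ meets all $n$ coordinate hyperplanes. We say that $K$ is \emph{$d$-simple} if it meets every coordinate subspace of codimension $d$ and none of codimension $d+1$.
\end{defn}

Inside a $d$-simple set, the coordinate hyperplanes thus intersect in the same pattern as $n$ generic hyperplanes in $\RR^d$. Our first result solves McMullen's problem for all of these objects.

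\begin{mainthm}\label{thm:A}
For integers $n\geq1$ and $0\leq d\leq n$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{A:n} $n\leq 2d$.
\item\label{A:cubes} Every subset of $\cube^n$ that contains a $Z$-cube for each $d$-element set $Z$ has a complete element.
\item\label{A:max} Every maximum class of dimension $d$ in $\cube^n$ has a complete element.
\item\label{A:convex} Every $d$-simple open convex subset of $\RR^n$ has a complete chamber.
\item\label{A:code} Every covering code in $\cube^n$ has VC-dimension at least $n-d$.
\end{enumerate}
\end{mainthm}

The content of the theorem is the construction of counterexamples to \ref{A:cubes}--\ref{A:code} starting at $n=2d+1$, the value that corresponds to Larman's conjecture. It has the following consequence.

\begin{cor}\label{cor:code}
The least VC-dimension of a covering code in $\cube^n$ is $\lfloor n/2\rfloor$.
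\end{cor}

\begin{proof}
Apply \ref{A:n}$\iff$\ref{A:code} with $d=\lceil n/2\rceil$ and with $d=\lceil n/2\rceil-1$.
\end{proof}

Our second setting keeps the linear geometry of the original problem, and extends its Gale dual form.

\begin{defn}\label{def:N}
Let $N_q(D,t)$ be the least $n$ with the following property. For every point $p\in\RR^D$ and all sets $F_1,\dots,F_n\subset\RR^D$ with $|F_j|\leq q$ and $0\in\conv F_j$, one can choose $x_j\in F_j$ so that
\[
0\in\conv\big(\{p\}\cup\{x_j: j\notin J\}\big)\qquad\text{for every $J\subseteq[n]$ with $|J|\leq t$.}
\]
We refer to $t$ as the \emph{tolerance}.
\end{defn}

Applying B\'ar\'any's colorful Carath\'eodory theorem $t+1$ times gives $N_q(D,t)\leq(t+1)D$. For $q=2$ one may assume that $F_j=\{a_j,-a_j\}$, so that one is choosing signs. The case $(q,t)=(2,1)$ is then the Gale dual of the affine McMullen problem: the equality $N_2(d+1,1)=2d+2$ would imply Larman's conjecture in dimension $d$. The examples of \cite{RA01} give $N_2(D,1)\geq 5D/3-O(1)$, and we are not aware of an earlier bound with a larger constant for any fixed $q$.

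\begin{mainthm}\label{thm:B}
For all $D\geq1$ and $q\geq 3$, we have $N_q(D,1)=2D$. The lower bound is attained by an explicit family of $D$ triples and $D-1$ pairs of integer points.
\end{mainthm}

\begin{mainthm}\label{thm:C}
Let $t\geq1$ and $\varepsilon>0$, and let $h>2^{(t+1)/\varepsilon}$ be an integer. For all $D\geq1$ and $q\geq 2h$, we have
\[
\frac{(t+1)D}{1+\varepsilon}<N_q(D,t)\leq(t+1)D.
\]
\end{mainthm}

What matters in both theorems is that $q$ does not depend on $D$. When $q=D+1$, sharpness is easy: take every $F_j$ to be the vertex set of one simplex centered at the origin, and let $p$ be one of its vertices.

These results bear on Tverberg's theorem with tolerance. Sober\'on and Strausz \cite{SS12} proved that any $(t+1)(r-1)(d+1)+1$ points in $\RR^d$ have a Tverberg partition into $r$ parts that survives the removal of any $t$ points. Sarkaria's tensor construction \cite{Sar92} turns this into a statement about $r$-point sets in dimension $D=(r-1)(d+1)$. Sober\'on \cite{Sob18} treated such sets by random choice when $t$ is large compared with $D$. At the other extreme, Theorem~\ref{thm:B} shows that for $t=1$ and $r\geq3$, no argument valid for arbitrary $r$-point sets can lower the Sober\'on--Strausz bound by more than one; see Corollary~\ref{cor:unpointed}.

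We stress that our theorems do not improve the known bounds on $\nu(d)$. Example~\ref{eg:five} and Remark~\ref{rem:triangle} show where the two constructions fall short of the original problem.

\begin{ques}
Is $N_2(D,1)=(2-o(1))D$?
\end{ques}

All three proofs have two steps. We first encode the required sign data by a counter that obeys a local rule, and then realize the counter by coordinates of widely different sizes. Several ingredients are borrowed. The matrices of Section~\ref{sec:colorful} are modeled on the unions of rank one oriented matroids of Lawrence and Weinberg \cite{LW81}. Our counters are sign-free variants of the ``travels'' through such matrices used in \cite{RA01,GL15}; similar lattice paths describe the signed tropical cyclic polytopes of \cite{AGK11}. The dominant term argument of Section~\ref{sec:convex} is in the spirit of tropical convexity \cite{DS04}, and reflecting a path after its last zero is a classical device for random walks \cite[Chapter III]{Fel68}. The new point is to choose rules for which altering a single letter performs this reflection, and to show that they can be realized.

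\medskip
The paper is organized as follows. Section~\ref{sec:background} collects background and proves the elementary halves of the theorems. Section~\ref{sec:counters} introduces counters and proves their reflection properties. In Section~\ref{sec:convex} we realize binary counters by convex polytopes and finish the proof of Theorem~\ref{thm:A}. In Section~\ref{sec:colorful} we realize proper counters by point configurations and prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Background on sign vectors and convexity}\label{sec:background}

\subsection{Maximum classes and convex sets}

The Sauer--Shelah lemma \cite{Sau72} states that a subset of $\cube^n$ of VC-dimension at most $d$ has at most $\Phi_d(n)$ elements. The next two lemmas are standard \cite{GW94,Law83}; we recall their short proofs.

\begin{lem}\label{lem:max}
A maximum class $C\subseteq\cube^n$ of dimension $d$ contains a $Z$-cube for every $Z\subseteq[n]$ with $|Z|=d$.
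\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Fix $j\in Z$. Let $C'$ be the projection of $C$ that forgets the $j$th sign, and let $C''\subseteq C'$ consist of the vectors with two preimages in $C$. If $C''$ shatters $S$, then $C$ shatters $S\cup\{j\}$, so $C''$ has VC-dimension at most $d-1$. Moreover,
\[
|C''|=|C|-|C'|\geq\Phi_d(n)-\Phi_d(n-1)=\Phi_{d-1}(n-1).
\]
Hence $C''$ is a maximum class of dimension $d-1$. It contains a $(Z\setminus\{j\})$-cube, whose preimage is a $Z$-cube in $C$.
\end{proof}

For an open convex set $K\subseteq\RR^n$, let $C(K)\subseteq\cube^n$ be the set of sign vectors of its chambers.

\begin{lem}\label{lem:dictionary}
Let $K\subseteq\RR^n$ be open and convex.
\begin{enumerate}
\item The set $K$ meets $\{x: x_j=0\text{ for all }j\in Z\}$ if and only if $C(K)$ contains a $Z$-cube.
\item A chamber of $K$ is complete if and only if its sign vector is complete in $C(K)$.
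\end{enumerate}
\end{lem}

\begin{proof}
If $K$ meets the subspace in (1), then by openness it does so at a point whose other coordinates are nonzero. Perturbing this point gives a $Z$-cube in $C(K)$. Conversely, choose a point of $K$ for each element of a $Z$-cube. For $j\in Z$, join the pairs of points whose signs differ only at $j$, and intersect these segments with $\{x_j=0\}$. The resulting points have all possible signs on $Z\setminus\{j\}$. Repeating the step for the other elements of $Z$ gives the required point.

For (2), let $s\in C(K)$. If $s^j\in C(K)$, a segment between the two chambers meets $\{x_j=0\}$ at a point of $K$ in the closure of both. Conversely, a point of $K$ in the closed orthant of $s$ with $x_j=0$ can be perturbed inside $K$ to have sign vector $s^j$.
\end{proof}

\subsection{The elementary implications in Theorem~\ref{thm:A}}\label{sec:easy}

\begin{proof}[Proof of \ref{A:n}$\implies$\ref{A:cubes}]
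Choose $d$-element sets $Z$ and $Z'$ with union $[n]$. A $Z$-cube and a $Z'$-cube prescribe disjoint sets of entries, so they share an element $s$. Every $s^j$ lies in one of the two cubes.
\end{proof}

The implications \ref{A:cubes}$\implies$\ref{A:max} and \ref{A:cubes}$\implies$\ref{A:convex} follow from Lemmas~\ref{lem:max} and~\ref{lem:dictionary}.

\begin{proof}[Proof of \ref{A:cubes}$\iff$\ref{A:code}]
A set $C$ contains a $Z$-cube exactly when its complement fails to shatter $[n]\setminus Z$. It has no complete element exactly when its complement is a covering code. So the counterexamples to \ref{A:cubes} are the complements of the covering codes that shatter no set of size $n-d$.
\end{proof}

\subsection{The colorful Carath\'eodory theorem}

We use the version in which one point is prescribed.

\begin{thm}[\cite{Bar82}]\label{thm:barany}
Let $p\in\RR^D$, and let $F_1,\dots,F_D\subset\RR^D$ be finite sets with $0\in\conv F_j$ for all $j$. Then there are $x_j\in F_j$ such that $0\in\conv\{p,x_1,\dots,x_D\}$.
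\end{thm}

\begin{cor}\label{cor:upper}
For all $q$, $D$ and $t$, we have $N_q(D,t)\leq(t+1)D$.
\end{cor}

\begin{proof}
Split $(t+1)D$ sets into $t+1$ groups of $D$, and apply Theorem~\ref{thm:barany} to each group. Removing $t$ indices leaves some group untouched.
\end{proof}

The property in Definition~\ref{def:N} passes from $n$ to $n+1$. Thus one family of $n$ sets for which it fails shows that $N_q(D,t)>n$.

\section{Counters and reflection}\label{sec:counters}

\subsection{Rules and their counters}

Fix finite alphabets $\Sigma_1,\dots,\Sigma_n$, each with at least two letters. A \emph{word} is an element $s\in\Sigma_1\times\dots\times\Sigma_n$.

\begin{defn}\label{def:rule}
A \emph{rule} is a sequence of maps $\chi_j:\ZZ_{\geq0}\to\Sigma_j$, for $j\in[n]$. For $a\in\Sigma_j$, put
\[
f_{j,a}(k)=\begin{cases}k+1&\text{if }a=\chi_j(k),\\ k&\text{otherwise.}\end{cases}
\]
Given a word $s$ and a set $J\subseteq[n]$ of skipped positions, the \emph{counter} is defined by $c_0^J(s)=0$ and
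\[
c_j^J(s)=\begin{cases}c_{j-1}^J(s)&\text{if }j\in J,\\ f_{j,s_j}\big(c_{j-1}^J(s)\big)&\text{if }j\notin J.\end{cases}
\]
We write $c_j(s)$ for $c_j^{\emptyset}(s)$, and set $\ell^i_j(s)=\min\{c_j^J(s):|J|\leq i\}$.
\end{defn}

In words, $\chi_j(k)$ is the only letter at position $j$ that advances a counter standing at $k$. Clearly $\ell^0_j(s)\geq\ell^1_j(s)\geq\cdots$.

\begin{lem}\label{lem:monotone}
Each map $f_{j,a}$ is nondecreasing. For a fixed word $s$ and $i\geq1$, we have
\begin{equation}\label{eq:rec}
\ell^0_j=f_{j,s_j}(\ell^0_{j-1})\qquad\text{and}\qquad
\ell^i_j=\min\big\{f_{j,s_j}(\ell^i_{j-1}),\ \ell^{i-1}_{j-1}\big\}.
\end{equation}
\end{lem}

\begin{proof}
If $k<k'$, then $f_{j,a}(k)\leq k+1\leq k'\leq f_{j,a}(k')$. The first formula in \eqref{eq:rec} is the definition. For the second, it suffices to minimize over $J\subseteq[j]$. By monotonicity, the sets avoiding $j$ give the first term of the minimum. The sets containing $j$ give the second.
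\end{proof}

\begin{defn}\label{def:types}
A rule is \emph{reflecting} if $\chi_j(k)\neq\chi_j(k')$ whenever $k\neq k'$ and $k+k'=j-1$. It is \emph{proper} if $\chi_j(k)\neq\chi_j(k+1)$ for all $j$ and $k$.
\end{defn}

\begin{prop}\label{prop:half}
For a reflecting rule and any word $s$, we have $\ell^0_j(s)+\ell^1_j(s)\leq j$ for all $j$. In particular, $\ell^1_n(s)\leq\lfloor n/2\rfloor$.
\end{prop}

\begin{proof}
We use induction on $j$, starting from $j=0$. Let $k=\ell^0_{j-1}$ and $k'=\ell^1_{j-1}$. By \eqref{eq:rec}, each of the two numbers grows by at most one at position $j$, so we may assume that $k+k'=j-1$. If $k=k'$, then $\ell^1_j\leq k=k'$, and the second number does not grow. If $k\neq k'$, then $s_j$ differs from at least one of the distinct letters $\chi_j(k)$ and $\chi_j(k')$. Again at most one of the two numbers grows.
\end{proof}

\subsection{Binary rules}\label{sec:binary}

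Call a rule \emph{binary} if $\Sigma_j=\cube$ for all $j$. For a binary rule and $0\leq d\leq n$, let
\[
C_d=\{s\in\cube^n: c_n(s)\leq d\}.
\]

\begin{prop}\label{prop:maximum}
For every binary rule, $C_d$ is a maximum class of dimension $d$.
\end{prop}

\begin{proof}
At each position exactly one of the two letters advances the counter. Sending a word to the set of positions where its counter advances is therefore a bijection onto the subsets of $[n]$. Hence $|C_d|=\Phi_d(n)$.

Let $S\subseteq[n]$ have $d+1$ elements, and put $k_j=|S\cap[j]|$, with $k_0=0$. Suppose that $s_j=\chi_j(k_{j-1})$ for all $j\in S$. We claim that $c_j(s)\geq k_j$ for all $j$. The inductive step is clear for $j\notin S$, and for $j\in S$ monotonicity gives
\[
c_j(s)\geq f_{j,s_j}(k_{j-1})=k_j.
\]
Thus $c_n(s)\geq d+1$. This pattern on $S$ does not occur in $C_d$, so $S$ is not shattered.
\end{proof}

For binary rules, Proposition~\ref{prop:half} has an exact form.

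\begin{prop}\label{prop:reflect}
Consider a reflecting binary rule and a word $s$ with $2c_n(s)\neq n$. Let $m\geq0$ be the largest index with $2c_m(s)=m$, and let $s'=s^{m+1}$. Then
\[
c_j(s')=j-c_j(s)\qquad\text{for all }m\leq j\leq n.
\]
Consequently, $C_d$ has no complete element if $n>2d$.
\end{prop}

\begin{proof}
The index $m$ exists since $c_0(s)=0$, and $m<n$. Both counters equal $m/2$ after position $m$. It suffices to show that exactly one of them advances at each later position. At position $m+1$ they have the same value and read opposite letters, so this holds.

Let $j>m+1$. By induction, the values $k=c_{j-1}(s)$ and $k'=c_{j-1}(s')$ have sum $j-1$. They are distinct by the choice of $m$. Hence $\chi_j(k)$ and $\chi_j(k')$ are the two letters of the alphabet, and exactly one of them equals $s_j=s'_j$.

Finally, if $n>2d$ and $s\in C_d$, then $2c_n(s)<n$ and $c_n(s')\geq n-d>d$. So $s$ is not complete.
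\end{proof}

Reflecting binary rules exist. The simplest is
\begin{equation}\label{eq:binary}
\chi_j(k)=\begin{cases}+&\text{if }2k\geq j-1,\\ -&\text{if }2k<j-1.\end{cases}
\end{equation}

\begin{eg}\label{eg:five}
Take the rule \eqref{eq:binary} with $n=5$. The sixteen elements of $C_2$, grouped by the value of $c_5$, are
\[
\begin{array}{c|ccccc}
0&{-}{+}{+}{+}{+}\\[2pt]
1&{+}{-}{-}{+}{+}&{-}{-}{-}{+}{+}&{-}{+}{-}{+}{+}&{-}{+}{+}{-}{+}&{-}{+}{+}{+}{-}\\[2pt]
2&{+}{+}{-}{-}{-}&{+}{-}{+}{-}{-}&{+}{-}{-}{-}{-}&{+}{-}{-}{+}{-}&{-}{-}{+}{-}{-}\\
 &{-}{-}{-}{-}{-}&{-}{-}{-}{+}{-}&{-}{+}{-}{-}{-}&{-}{+}{-}{+}{-}&{-}{+}{+}{-}{-}
\end{array}
\]
The word ${-}{-}{-}{-}{-}$ has counter $0,0,1,1,2,2$, so $m=4$. Changing its fifth sign indeed leaves $C_2$.

This class contains four antipodal pairs. The ten unbounded chambers of five generic lines form five such pairs, so $C_2$ does not come from a line arrangement.
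\end{eg}

\section{Realizing counters by convex polytopes}\label{sec:convex}

Not every lopsided set comes from a convex set \cite{Law83}. We show that the classes $C_d$ always do. We assign to each word a point whose consecutive coordinates grow at a rate recording the counter. In a convex combination of these points, dominance can then pass from one word to another only if the counter of the second is at least as large.

\begin{thm}\label{thm:realize}
For every binary rule and every $0\leq d\leq n$, there is a lattice polytope in $\RR^n$ whose interior $K$ satisfies $C(K)=C_d$.
\end{thm}

\begin{proof}
Let $M=|C_d|$ and $T=4M^2$. For $s\in C_d$, put $e_j(s)=c_0(s)+\dots+c_{j-1}(s)$, and consider the open box
\[
B_s=\big\{x\in\RR^n:\ T^{e_j(s)}<s_jx_j<2T^{e_j(s)}\text{ for all }j\in[n]\big\}.
\]
Every $b\in B_s$ has sign vector $s$ and satisfies
\begin{equation}\label{eq:ratio}
\tfrac12\,T^{c_j(s)}<\frac{|b_{j+1}|}{|b_j|}<2\,T^{c_j(s)}\qquad\text{for }1\leq j<n.
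\end{equation}
Let $K$ be the convex hull of these boxes. It is open and convex, and hence is the interior of its closure, which is a lattice polytope. Clearly $C_d\subseteq C(K)$.

For the reverse inclusion, let $x\in K$ have no zero coordinate, and let $\sigma$ be its sign vector. Since each box is convex, we can write
\[
x=\sum_{s\in A}z(s),
\]
where $A\subseteq C_d$ and each $z(s)$ is a positive multiple of a point of $B_s$. In particular, $z(s)$ satisfies \eqref{eq:ratio}.

For each $j$, choose a word $w(j)$ that maximizes $|z(s)_j|$ among the words $s\in A$ with $s_j=\sigma_j$. The terms of $x_j$ with sign $\sigma_j$ have larger total absolute value than those with the opposite sign. It follows that
\begin{equation}\label{eq:dominant}
|z(s)_j|\leq M\,|z(w(j))_j|\qquad\text{for all }s\in A.
\end{equation}
Fix $j<n$, and write $u=w(j)$ and $v=w(j+1)$. By \eqref{eq:dominant},
\[
|z(v)_j|\leq M|z(u)_j|\qquad\text{and}\qquad|z(u)_{j+1}|\leq M|z(v)_{j+1}|.
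\]
Multiplying these inequalities and using \eqref{eq:ratio}, we obtain
\[
\tfrac12\,T^{c_j(u)}<\frac{|z(u)_{j+1}|}{|z(u)_j|}\leq M^2\,\frac{|z(v)_{j+1}|}{|z(v)_j|}<2M^2\,T^{c_j(v)}.
\]
Thus $T^{c_j(u)}<T^{c_j(v)+1}$, and since the exponents are integers,
\begin{equation}\label{eq:switch}
c_j(w(j))\leq c_j(w(j+1)).
\end{equation}

We now show by induction that $c_j(\sigma)\leq c_j(w(j))$ for all $j\in[n]$. First,
\[
c_{j-1}(\sigma)\leq c_{j-1}(w(j)).
\]
For $j=1$ both sides vanish, and for $j>1$ this follows from the inductive hypothesis and \eqref{eq:switch}. The words $\sigma$ and $w(j)$ have the same $j$th letter, so applying the nondecreasing map $f_{j,\sigma_j}$ completes the step. Taking $j=n$ gives $c_n(\sigma)\leq c_n(w(n))\leq d$, so $\sigma\in C_d$.
\end{proof}

\begin{proof}[Proof of \ref{A:max}$\implies$\ref{A:n} and \ref{A:convex}$\implies$\ref{A:n} in Theorem~\ref{thm:A}]
Suppose that $n>2d$, and take the rule \eqref{eq:binary}. By Propositions~\ref{prop:maximum} and~\ref{prop:reflect}, $C_d$ is a maximum class of dimension $d$ with no complete element. So \ref{A:max} fails.

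Let $K$ be given by Theorem~\ref{thm:realize}. The class $C(K)=C_d$ contains a $Z$-cube whenever $|Z|=d$, by Lemma~\ref{lem:max}. It contains none with $|Z|=d+1$, since such a set would be shattered. By Lemma~\ref{lem:dictionary}, $K$ is $d$-simple and has no complete chamber. So \ref{A:convex} fails.
\end{proof}

Together with Section~\ref{sec:easy}, this proves Theorem~\ref{thm:A}.

\section{The colorful Carath\'eodory theorem with tolerance}\label{sec:colorful}

\subsection{From proper rules to point configurations}

A proper rule can be realized linearly, using one dimension for each value of the counter.

\begin{prop}\label{prop:points}
Let $\chi$ be a proper rule whose alphabets have at most $q$ letters, and let $D\geq1$. There are points $p\in\ZZ^D$ and $x_{j,a}\in\ZZ^D$, for $j\in[n]$ and $a\in\Sigma_j$, with the following properties.
\begin{enumerate}
\item For every $j$, we have $\sum_{a\in\Sigma_j}x_{j,a}=0$.
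\item If $s$ is a word and $c_n^J(s)<D$, then $0\notin\conv\big(\{p\}\cup\{x_{j,s_j}:j\notin J\}\big)$.
\end{enumerate}
In particular, if $\ell^t_n(s)<D$ for every word $s$, then $N_q(D,t)>n$.
\end{prop}

\begin{proof}
Index the coordinates of $\RR^D$ by $k=0,\dots,D-1$. Let $T=qD$ and $p=(1,0,\dots,0)$, and set
\begin{equation}\label{eq:points}
(x_{j,a})_k=\alpha_{j,a,k}\,T^{2jk},\qquad\text{where}\qquad
\alpha_{j,a,k}=\begin{cases}1-|\Sigma_j|&\text{if }a=\chi_j(k),\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Property (1) is immediate.

For (2), let $m=c_n^J(s)$, and let $j_1<\dots<j_m$ be the positions where the counter $c^J(s)$ advances. As $m<D$, we may define $y\in\RR^D$ by
\[
y_k=T^{-\sum_{i=1}^k(2j_i-1)}\quad\text{for }0\leq k\leq m,\qquad y_k=0\quad\text{for }k>m.
\]
Then $\langle y,p\rangle=1$. Fix $j\notin J$. We have
\[
\langle y,x_{j,s_j}\rangle=\sum_{k=0}^m\alpha_{j,s_j,k}\,T^{E_k},\qquad\text{where}\qquad E_k=\sum_{i=1}^k(2j-2j_i+1).
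\]
The difference $E_k-E_{k-1}$ is at least $1$ if $j_k\leq j$, and at most $-1$ otherwise. So the integers $E_k$ have a unique maximum, at $\kappa=c_j^J(s)$.

We claim that $s_j\neq\chi_j(\kappa)$. If the counter does not advance at $j$, this holds by definition, because $j\notin J$. If it does advance, then $s_j=\chi_j(\kappa-1)$, and the claim follows because $\chi$ is proper. Hence $\alpha_{j,s_j,\kappa}=1$, and
\[
\langle y,x_{j,s_j}\rangle\geq T^{E_\kappa}-(D-1)(q-1)\,T^{E_\kappa-1}>0.
\]
So $y$ is positive on all the points listed in (2), which proves (2). For the last statement, take $F_j=\{x_{j,a}:a\in\Sigma_j\}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}

It remains to find a rule that is both proper and reflecting.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bound is Corollary~\ref{cor:upper}. For the lower bound, let $n=2D-1$. For even $j$, take $\Sigma_j=\{0,1\}$ and $\chi_j(k)=k\bmod 2$. For odd $j=2m+1$, take $\Sigma_j=\{0,1,2\}$ and
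\[
\chi_j(k)=\begin{cases}k\bmod 2&\text{if }k<m,\\ 2&\text{if }k=m,\\ (k+1)\bmod 2&\text{if }k>m.\end{cases}
\]
Consecutive values of $k$ receive different letters, so the rule is proper.

Suppose that $k<k'$ and $k+k'=j-1$. If $j$ is even, then $k$ and $k'$ have opposite parities. If $j=2m+1$, then they have the same parity and $k<m<k'$. In either case $\chi_j(k)\neq\chi_j(k')$, so the rule is reflecting.

By Proposition~\ref{prop:half}, every word satisfies $\ell^1_n(s)\leq D-1$. Proposition~\ref{prop:points} now gives $N_q(D,1)>2D-1$ for all $q\geq3$. The configuration is given by \eqref{eq:points}, with a triple for each of the $D$ odd positions and a pair for each of the $D-1$ even ones.
\end{proof}

The prescribed point $p$ affects the answer only by an additive constant.

\begin{cor}\label{cor:unpointed}
For $q\geq3$ and $t=1$, the threshold obtained by omitting $p$ from Definition~\ref{def:N} lies between $2D$ and $2D+2$.
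\end{cor}

\begin{proof}
Our family of $2D-1$ sets remains a counterexample when $p$ is omitted. Given $2D+2$ sets, split them into two groups of $D+1$. In each group apply Theorem~\ref{thm:barany}, taking the prescribed point from one of its sets.
\end{proof}

\begin{rem}\label{rem:triangle}
A rule that is both proper and reflecting needs three letters at every odd position $j=2m+1\geq3$, since $\chi_j(m-1)$, $\chi_j(m)$ and $\chi_j(m+1)$ must be pairwise distinct. This is why our proof does not extend to $q=2$. Theorem~\ref{thm:A} keeps two letters by giving up properness, while Theorem~\ref{thm:B} keeps properness by allowing a third letter.
\end{rem}

\subsection{The proof of Theorem~\ref{thm:C}}

For larger tolerance we choose the rule at random, so that the numbers $\ell^0_j,\dots,\ell^t_j$ seldom grow together.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound is Corollary~\ref{cor:upper}. Let $n=\lfloor(t+1)D/(1+\varepsilon)\rfloor$. It suffices to show that $N_{2h}(D,t)>n$. This is clear for $n=0$, so assume $n\geq1$. Take $\Sigma_j=[h]\times\{0,1\}$ and
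\[
\chi_j(k)=(\xi_{j,k},\ k\bmod 2),
\]
where the $\xi_{j,k}$ are independent and uniformly distributed in $[h]$. This rule is always proper.

Define the \emph{profile} of a word $s$ to be the array
\[
\delta_{ij}=\ell^i_j(s)-\ell^i_{j-1}(s),\qquad 0\leq i\leq t,\quad 1\leq j\leq n,
\]
and let $|\delta|$ be the sum of its entries. By \eqref{eq:rec}, every entry is $0$ or $1$. The same recurrence shows that if $\delta_{ij}=1$, then
\[
s_j=\chi_j(\ell^i_{j-1}),\qquad\text{and}\qquad \ell^i_{j-1}<\ell^{i-1}_{j-1}\ \text{ if }i\geq1.
\]
For fixed $j$, the numbers $\ell^i_{j-1}$ with $\delta_{ij}=1$ are therefore pairwise distinct, and $\chi_j$ takes the same value on all of them.

Now fix an array $\delta\in\{0,1\}^{(t+1)\times n}$, with column sums $m_1,\dots,m_n$. If $\delta$ is a profile, then its partial row sums are the numbers $\ell^i_j$. So either $\delta$ violates the distinctness just noted and is never a profile, or it can be a profile only when, for each $j$, a specified set of $m_j$ of the variables $\xi_{j,k}$ all coincide. Hence the probability that $\delta$ is the profile of some word is at most
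\[
\prod_{j=1}^n h^{-\max(m_j-1,\,0)}\leq h^{\,n-|\delta|}.
\]
The probability that some word has a profile with $|\delta|\geq(1+\varepsilon)n$ is thus at most
\[
2^{(t+1)n}\,h^{-\varepsilon n}<1.
\]
Choose a rule for which this does not happen. Then every word $s$ satisfies
\[
(t+1)\,\ell^t_n(s)\leq\sum_{i=0}^t\ell^i_n(s)=|\delta|<(1+\varepsilon)n\leq(t+1)D.
\]
So $\ell^t_n(s)<D$, and Proposition~\ref{prop:points} gives $N_{2h}(D,t)>n$.
\end{proof}

\end{document}
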